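\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\smin}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Occupants on a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tillmann and Weiss used manifold calculus to express the complement of a submanifold of codimension at least three as a homotopy limit of complements of finite sets. We prove their theorem, with the same connectivity estimates, without manifold calculus. The homotopy limit is a retract of one taken over a finite poset of cubical complexes, and there the higher Blakers--Massey theorem applies directly.
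\end{abstract}

\maketitle

\section{Occupants in a closed submanifold}

\subsection{Formulation of the problem}
Let $M$ be a smooth $m$-manifold without boundary, and let $L\subset M$ be a compact smooth submanifold without boundary, of dimension $\ell$ and codimension $c=m-\ell$. A point of $M\smin L$ stays clear of every finite set of occupants of $L$. The problem is to show that, up to homotopy, every coherent rule for staying clear of the occupants comes from such a point.

Give $L$ a Riemannian metric. We write $d$ for the distance, with values in $[0,\infty]$, and $B(Z,\rho)$ for the open $\rho$-neighborhood in $L$ of a point or subset $Z$. As in \cite{TW}, let $\sP$ be the space of pairs $u=(S,\rho)$, with $S\subset L$ finite and $\rho\colon S\to(0,\infty)$, such that the exponential map embeds the disjoint union of the closed disks of radius $\rho(s)$ in $T_sL$. It is topologized as a disjoint union over the cardinalities $|S|$. Put
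\[ V(u)=\bigcup_{s\in S}B(s,\rho(s)),\qquad \Phi(u)=M\smin V(u). \]
Order $\sP$ by inclusion of the sets $V(u)$, and let $\sP_j\subset\sP$ be the part where $|S|\le j$. (For $\ell=0$ this is only a preorder, which does no harm.)

We work with compactly generated spaces. For a topological poset $\sA$, let $N_r\sA$ be the space of chains $u_0\ge\dots\ge u_r$ and let $|\sA|$ be the realization of this simplicial space. We view points of $|\sA|$ as weakly decreasing, left continuous step functions $x\colon(0,1]\to\sA$; compare \cite{Drinfeld}. The point with barycentric coordinates $(t_0,\dots,t_r)$ takes the values $u_0,\dots,u_r$ on consecutive intervals of lengths $t_0,\dots,t_r$. For a contravariant functor $G$ from $\sA$ to subspaces of $M$, put
\[ \holim_{\sA}G=\{\,f\colon|\sA|\to M\text{ continuous}\mid f(x)\in G(x(1))\text{ for all }x\,\}. \]
For $G=\Phi$ this is the definition in \cite[\S1.1]{TW}, and for discrete $\sA$ it is the homotopy limit of \cite{BK}. Constant maps give a map from $M\smin L$ to each homotopy limit in this section.

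\begin{thm}[{Tillmann--Weiss \cite[Theorem 1.1.1]{TW}}]\label{thm-main}
Suppose $c\ge3$. Then $M\smin L\to\holim_{\sP_j}\Phi$ is $(1+(j+1)(c-2))$-connected for every $j\ge0$, and $M\smin L\to\holim_{\sP}\Phi$ is a weak equivalence.
\end{thm}

The proof in \cite{TW} replaces $\sP$ by a discrete poset, and then by the poset of all open sets diffeomorphic to finite unions of disjoint balls. It rectifies $V\mapsto M\smin V$ to a good functor, shows that this functor is analytic, and applies the convergence theorem of manifold calculus \cite{Weiss,GW}. Tillmann \cite{Tillmann} extends that method to simplicial complexes. Versions within embedding calculus appear in \cite[\S4]{KK} and \cite{Kupers}; the latter recovers the complement from an isotopy extension theorem which presupposes convergence of embedding calculus.

None of these steps is needed below. We construct a finite poset $\sC$, a functor $F$ on it, and maps
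\begin{equation}\label{eqn-plan}
M\smin L\xrightarrow{\ \iota\ }\holim_{\sP_j}\Phi\xrightarrow{\ a\ }\holim_{\sC}F\xrightarrow{\ b\ }\holim_{\sP_j^\eps}\Phi\,,
\end{equation}
where $\sP_j^\eps\subset\sP_j$ is the part where all radii are less than $\eps$. We show that $a\iota$ has the required connectivity and that $ba$ is a weak equivalence. The theorem is deduced from this at the end of the section. Apart from textbook facts we use one result, which \cite{TW} also uses.

\begin{thm}[{Higher Blakers--Massey theorem \cite{ES}, \cite[Theorem 2.3]{Goodwillie}}]\label{thm-BM}
Let $J\mapsto W_J$ be a cube of spaces, indexed by the subsets of $\{1,\dots,k\}$ with $k\ge1$, whose two-dimensional faces are homotopy pushouts. If $W_\emptyset\to W_{\{i\}}$ is $q_i$-connected for each $i$, then $W_\emptyset\to\holim_{J\ne\emptyset}W_J$ is $(1+\sum_i(q_i-1))$-connected.
\end{thm}

\subsection{A finite variant}\label{subsec-finite}
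Fix $j$ and put $\nu=1+(j+1)(c-2)$. Embed $L$ in some $\RR^n$. Choose $\eta>0$ so small that the numbers $\eta_k=3^{jk}\eta$, for $0\le k\le5^nj+1$, are less than the injectivity radius of $L$.

By a \emph{cell} we mean a closed cube, of any dimension, of the standard unit grid in $\RR^n$. A \emph{block} is a subcomplex $z+[-1,1]^n$ with $z\in\ZZ^n$; it has $5^n$ cells. Keeping the metric $d$ fixed, dilate the embedding until every block meets $L$ in a set of $d$-diameter less than $\eta$. Choose a finite subcomplex $X$ of the grid containing $L$. For a subcomplex $C\subset X$ put
\[ F(C)=M\smin(L\cap C), \]
an open subset of $M$. Let $\sC$ be the poset of those subcomplexes of $X$, the empty one included, which can be covered by at most $j$ blocks.

\begin{lem}\label{lem-finite}
The map $M\smin L\to\holim_{\sC}F$ is $\nu$-connected.
\end{lem}

\begin{proof}
By general position, each inclusion $M\smin L\to F(C)$ is $(c-1)$-connected. Hence so is $F(C)\to F(C')$ whenever $C'\subset C$.

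Let $C$ be a subcomplex of $X$ which is not in $\sC$, and let $e_1,\dots,e_k$ be its maximal cells. Every cell lies in a block, so $k\ge j+1$. Let $C_J$ be obtained from $C$ by deleting the interiors of the $e_i$ with $i\in J$. Each two-dimensional face of the cube $J\mapsto F(C_J)$ consists of two open sets, their intersection and their union, so it is a homotopy pushout. By theorem~\ref{thm-BM}, the composition
\begin{equation}\label{eqn-match}
F(C)\lra\holim_{C'\subsetneq C}F(C')\lra\holim_{J\ne\emptyset}F(C_J)
\end{equation}
is $(1+k(c-2))$-connected. The second arrow is a weak equivalence by cofinality, since every proper subcomplex of $C$ lies in a smallest $C_J$ with $J\ne\emptyset$. So the first arrow is $\nu$-connected.

The poset of all subcomplexes of $X$ has a largest element, so $F(X)=M\smin L$ maps to the homotopy limit over it by a weak equivalence. Pass from this poset to $\sC$ by deleting one maximal element at a time. If $C$ is deleted from the intermediate poset $\sD$, then $|\sD|$ is the union of $|\sD\smin\{C\}|$ and the cone on $|\{C'\subsetneq C\}|$. Hence $\holim_{\sD}F\to\holim_{\sD\smin\{C\}}F$ is a pullback of the fibration
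\[ \holim_{C'\subset C}F(C')\lra\holim_{C'\subsetneq C}F(C'). \]
This fibration is equivalent to the first arrow in~\eqref{eqn-match}. So each of the finitely many deletions induces a $\nu$-connected map.
\end{proof}

\begin{lem}\label{lem-balls}
There is an order preserving map $w\colon\sC\to\sP_j$ such that $L\cap C\subset V(w(C))$ for all $C$.
\end{lem}

\begin{proof}
Let $C\in\sC$ have $k$ cells in all, so that $k\le5^nj$, and put $Z=L\cap C$. Choose $S\subset Z$ with $|S|\le j$ and $Z\subset B(S,\eta)$. The balls of radius $2\eta_k$ about the points of $S$ cover $B(Z,\eta_k)$. As long as two centers are at distance at most twice the common radius, discard one of the two and triple the common radius. The union of the balls can only grow. The process stops with disjoint closed balls of radius at most $2\cdot3^{j-1}\eta_k<\eta_{k+1}$. These define $w(C)\in\sP_j$, and
\[ B(L\cap C,\eta_k)\subset V(w(C))\subset B(L\cap C,\eta_{k+1}). \]
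A proper subcomplex of $C$ has fewer cells than $C$, so these inclusions show that $w$ preserves the order.
\end{proof}

Define the map $a$ in~\eqref{eqn-plan} by $a(f)=f\circ|w|$. Then $a\iota$ is the map of lemma~\ref{lem-finite}.

\subsection{Small occupants}
Choose $\eps>0$ so that every ball $B(s,2\eps)$ in $L$ lies in the interior of a block.

\begin{lem}\label{lem-back}
There is a map $b\colon\holim_{\sC}F\to\holim_{\sP_j^\eps}\Phi$ such that $ba$ is homotopic to the restriction map.
\end{lem}

\begin{proof}
For a cell $e$ of $X$ let
\[ \lambda_e(u)=\max\{0,\ 1-d(V(u),L\cap e)/\eps\}, \]
a continuous order preserving function of $u=(S,\rho)\in\sP_j^\eps$. For $t\in(0,1]$ let $C_t(u)$ be the union of the cells $e$ with $\lambda_e(u)\ge t$. Each of them meets a ball $B(s,2\eps)$ with $s\in S$, and a cell which meets the interior of a block lies in that block. Thus $C_t(u)\in\sC$. Moreover $C_t(u)$ contains $V(u)$, increases with $u$ and decreases with $t$. Define
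\[ \theta\colon|\sP_j^\eps|\lra|\sC|,\qquad \theta(x)(t)=C_t(x(t)). \]
To check continuity, embed the compact space $|\sC|$ in a Euclidean space by giving $y\in|\sC|$ one coordinate for each cell $e$, the length of the interval $\{t\mid e\subset y(t)\}$. If $x$ is represented by $u_0\ge\dots\ge u_r$ and $(t_0,\dots,t_r)$, then $e\subset\theta(x)(t)$ if and only if
\[ t\ \le\ \max_{e'\supset e}\ \max_i\ \min\{t_0+\dots+t_i,\ \lambda_{e'}(u_i)\}, \]
and the right-hand side is continuous. Since $V(x(1))\subset L\cap\theta(x)(1)$, we can define $b(g)=g\circ\theta$.

For $\tau\in[0,1]$ define $h_\tau\colon|\sP_j^\eps|\to|\sP_j|$ by
\[ h_\tau(x)(t)=\begin{cases} w(\theta(x)(t))&\text{if }t\le\tau,\\ x(t)&\text{if }t>\tau.\end{cases} \]
This step function is decreasing because $x(t)\le w(\theta(x)(t))$ for all $t$. For continuity of $h$, let $\sQ\subset\sP_j^\eps\times\sC$ be the closed subposet of pairs $(u,C)$ with $V(u)\subset C$. Realization preserves finite products and closed embeddings, so $x\mapsto(x,\theta(x))$ is a continuous map to $|\sQ|$. Now $h$ is this map followed by the standard homotopy $|\sQ|\times[0,1]\to|\sP_j|$ associated with the inequality $u\le w(C)$.

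We always have $h_\tau(x)(1)\ge x(1)$. Therefore $f\mapsto f\circ h_\tau$ maps $\holim_{\sP_j}\Phi$ to $\holim_{\sP_j^\eps}\Phi$. It is the restriction for $\tau=0$ and $ba$ for $\tau=1$.
\end{proof}

It remains to see that the size of the occupants is immaterial. For an open subposet $\sA\subset\sP$, let $\Gamma_r(\sA)$ be the space of maps $f\colon N_r\sA\to M$ with $f(u_0,\dots,u_r)\notin V(u_r)$. These form a cosimplicial space, and $\holim_{\sA}\Phi=\Tot\Gamma_\bullet(\sA)$ by adjunction. By isotopy extension, the family of pairs $(M,V(u))$ is locally trivial over $\sP$. In particular $\Gamma_r(\sA)$ is the space of sections of a fiber bundle on $N_r\sA$. The following point is noted in \cite[Remark 1.1.3]{TW}; we include a proof.

\begin{lem}\label{lem-reedy}
The cosimplicial space $\Gamma_\bullet(\sA)$ is Reedy fibrant. Hence $\holim_{\sA}\Phi$ is naturally weakly equivalent to $\holim_{[r]\in\Delta}\Gamma_r(\sA)$.
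\end{lem}

\begin{proof}
The matching map restricts sections to the union of the closed sets $D_i=\{u_i=u_{i+1}\}$ in $N_r\sA$. It suffices to show that the inclusion of this union is a cofibration.

Near $D_i$, each ball $B(s,\rho)$ of $u_i$ contains exactly one ball $B(s',\rho')$ of $u_{i+1}$. Move $s'$ to $s$ along the radial geodesic, and $\rho'$ to $\rho$, at constant speed. The inner ball can only grow. Indeed for $\ell=0$ it is constant, and for $\ell>0$ we have $d(s,s')\le\rho-\rho'$, as one sees by prolonging the geodesic beyond $s'$. So chains remain chains, and a neighborhood of $D_i$ is deformed into $D_i$, relative to $D_i$. As $N_r\sA$ is metrizable, the degeneracy maps are closed cofibrations. Every intersection of sets $D_i$ is the image of a composition of degeneracy maps. Now apply repeatedly the union theorem \cite{Lillig}: if the inclusions of $D$, $D'$ and $D\cap D'$ in a space are closed cofibrations, so is that of $D\cup D'$. The second assertion follows by \cite[XI.4.4]{BK}.
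\end{proof}

\begin{lem}\label{lem-small}
The restriction $\holim_{\sP_j}\Phi\to\holim_{\sP_j^\eps}\Phi$ is a weak equivalence.
\end{lem}

\begin{proof}
We show by induction on $r$ that $N_r\sP_j^\eps\to N_r\sP_j$ is a homotopy equivalence. Then so is the restriction of sections $\Gamma_r(\sP_j)\to\Gamma_r(\sP_j^\eps)$, and lemma~\ref{lem-reedy} completes the proof.

Let $Y_r$ be the space of chains $u_0\ge\dots\ge u_{r-1}$ in $\sP_j$ together with a configuration $S\subset V(u_{r-1})$ of at most $j$ points. Let $Y_r^\eps$ be the part where the chain is in $\sP_j^\eps$. For $r=0$ both mean the space of configurations of at most $j$ points in $L$. For $r>0$, the space $Y_r$ is a fiber bundle over $N_{r-1}\sP_j$, so $Y_r^\eps\to Y_r$ is a homotopy equivalence by induction.

Forgetting the radii of $u_r$ gives maps $N_r\sP_j\to Y_r$ and $N_r\sP_j^\eps\to Y_r^\eps$. Their fibers are convex: each $\rho(s)$ must lie in an interval starting at $0$, and $\rho(s)+\rho(s')<d(s,s')$ must hold for $s\ne s'$. Small constant radii give local sections, and a partition of unity gives a global one. By linear interpolation it is a homotopy inverse. This completes the induction.
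\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
In~\eqref{eqn-plan}, the map $ba$ is a weak equivalence by lemmas~\ref{lem-back} and~\ref{lem-small}. So $a$ is injective on $\pi_k$ for all $k\ge0$ and all base points. By lemma~\ref{lem-finite}, $a\iota$ is injective on $\pi_k$ for $k<\nu$ and surjective for $k\le\nu$. The same therefore holds for $\iota$, which is the first assertion.

The subspaces $N_r\sP_j$ are open and closed in $N_r\sP$ and exhaust it. So $\Gamma_r(\sP)$ is the limit of the spaces $\Gamma_r(\sP_j)$ along product projections, and hence also their homotopy limit. By lemma~\ref{lem-reedy}, and since homotopy limits commute, $\holim_{\sP}\Phi$ is the homotopy limit of the tower $j\mapsto\holim_{\sP_j}\Phi$. The maps from $M\smin L$ to this tower have connectivity tending to infinity, because $c\ge3$. The Milnor exact sequence gives the second assertion.
\end{proof}

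\begin{rem}
Two devices are borrowed from \cite[\S3.3]{TW}, where they serve to derive a further theorem from one like theorem~\ref{thm-main}: restricting to small radii, and transferring a connectivity estimate through a map which is injective on homotopy groups. The merging of balls in lemma~\ref{lem-balls} is the familiar Vitali argument. Finite models for Taylor approximations are well known for one-dimensional manifolds \cite[\S7]{MV}, and a calculus for functors on distributive lattices is developed in \cite{Hem}. The point here is that $\holim_{\sC}F$ does not have to be a model for $\holim_{\sP_j}\Phi$. A retraction is enough. For that reason we never compute a homotopy limit of $\Phi$ over an open subset of $L$, and we need neither polynomial functors nor the handle induction of \cite{GW}.
\end{rem}

\section{Occupants near a spine}

\subsection{Formulation of the problem}
The same argument proves the companion theorem of \cite{TW} on boundaries. (The variants with gates in \cite[\S3]{TW} are not treated here.) Let $M$ now be a compact Riemannian manifold with boundary, put $L=M\smin\partial M$, and define $\sP$ and $\Phi$ as before. Call a compact set $K\subset L$ a \emph{spine of codimension $c$} if
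\begin{itemize}
\item[(i)] $K$ is a finite union of smooth submanifolds of codimension at least $c$;
\item[(ii)] the inclusion $\partial M\to M\smin K$ is a weak equivalence;
\item[(iii)] $K$ has arbitrarily small open neighborhoods $U$ for which the inclusion $U\to L$ is isotopic to a diffeomorphism.
\end{itemize}

\begin{thm}\label{thm-boundary}
If $M$ has a spine of codimension $c\ge3$, then $\partial M\to\holim_{\sP_j}\Phi$ is $(1+(j+1)(c-2))$-connected and $\partial M\to\holim_{\sP}\Phi$ is a weak equivalence.
\end{thm}

\begin{expl}
Let $M$ be a smooth $D^c$-bundle over a closed manifold. Its interior admits a vector bundle structure, since $\mathrm{Diff}(\RR^c)\simeq O(c)$, and the zero section is a spine. This gives \cite[Theorem 2.1.1]{TW}. For earlier extensions beyond disk bundles see \cite[Theorem 1.2]{Tillmann} and \cite[\S4]{KK}.
\end{expl}

\subsection{Thickening the spine}
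One compactness argument has to be added to the previous proof.

\begin{proof}[Proof of theorem~\ref{thm-boundary}]
Set up the grid of \S\ref{subsec-finite} for an embedding of $M$ in $\RR^n$, using a lower bound for the injectivity radius at points of $K$. Put $F(C)=M\smin(K\cap C)$. The proofs of lemmas~\ref{lem-finite} and~\ref{lem-balls} apply to the sets $K\cap C$, with general position provided by (i). They show that $M\smin K\to\holim_{\sC}F$ is $\nu$-connected, and they give $w$ with $K\cap C\subset V(w(C))$, hence a map $a$. By (ii) and the proof of theorem~\ref{thm-main}, it suffices to show that $a$ is injective on all $\pi_k$.

Let $f_0,f_1\colon S^k\to\holim_{\sP_j}\Phi$ be based maps, and let $H$ be a based homotopy from $af_0$ to $af_1$. For each $C\in\sC$, the points $H(z)(y)$ with $z\in S^k\times[0,1]$ and $y(1)\supset C$ form a compact subset of $M$ disjoint from $K\cap C$. As $\sC$ is finite, there is a compact neighborhood $K'$ of $K$ such that, for all $C$, that subset is disjoint from $K'\cap C$ and moreover $K'\cap C\subset V(w(C))$. Then $a$ and $H$ take values in $\holim_{\sC}F'$, where $F'(C)=M\smin(K'\cap C)$.

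Choose $U\subset K'$ as in (iii), and let $\sA\subset\sP_j^\eps$ be the open subposet where the closure of $V(u)$ lies in $U$. For $u\in\sA$, an inclusion $V(u)\subset C$ implies $V(u)\subset K'\cap C\subset V(w(C))$. So the formulas of lemma~\ref{lem-back} give a map $b\colon\holim_{\sC}F'\to\holim_{\sA}\Phi$ with $ba$ homotopic to the restriction. The restriction is a weak equivalence by the proof of lemma~\ref{lem-small}. The only change is that $Y_0^\eps$ now consists of configurations in $U$, and $Y_0^\eps\to Y_0$ is a homotopy equivalence by (iii). Since $bH$ is a based homotopy from $baf_0$ to $baf_1$, the maps $f_0$ and $f_1$ represent the same element of $\pi_k$.
\end{proof}

\end{document}
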